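\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}[theorem]{Algorithm}
\setlist[enumerate,1]{label={\rm(\alph*)}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title[Enumerating Extensions with Given Invariants]
{A Short Proof for the Enumeration of Extensions of $(\pi)$-Adic Fields with Given Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

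\begin{abstract}
We give a short, self-contained proof that the algorithm of Pauli and Sinclair lists exactly one
Eisenstein polynomial for each totally ramified extension with a given ramification polygon and given
residual polynomials, and of their two criteria under which no isomorphism tests are needed.
\end{abstract}

\maketitle

\section{Introduction}

Over a finite extension of $\Q_p$ the number of fields of each degree is finite, so they can be
tabulated with one defining polynomial per field. Most of the work lies in the totally ramified case,
where one has to choose among the infinitely many Eisenstein polynomials that define the same field.

In degree $p$ such a table was found by Amano \cite{amano}. For arbitrary degree, Krasner studied how
an Eisenstein polynomial responds to a change of uniformizer \cite{krasner37} and later counted the
extensions \cite{krasner66}. Pauli and Roblot \cite{pr} turned this count into an algorithm. Monge
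\cite{monge} developed the change of uniformizer into a theory of reduced polynomials and determined
how many of them define a given field.

Pauli and Sinclair \cite{ps} combined reduction with two invariants, the ramification polygon and the
class $\A$ of its residual polynomials. Their main result \cite[Theorems 6.3 and 6.5]{ps} says that
explicit templates reach every extension with given invariants, that in two situations a template
reaches no extension twice, and that the resulting algorithm returns exactly one polynomial per
extension. The shortest derivation of the templates that we know is by Doris \cite{doris}, who does
not treat the two uniqueness criteria. The recent tables of $p$-adic fields
\cite{families,distinguished} also rest on Monge's reduction.

We prove both theorems. From the earlier work we keep two short computations, Lemmas \ref{lem inv} and
\ref{lem change}, and we include their proofs. Three observations replace the rest.
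\begin{itemize}
\item The polygon and its residual polynomials can be imposed together, one coefficient at a time.
Testing a single polynomial then takes the place of the existence criteria in
\cite[Sections 3 and 4]{ps} and \cite[Sections 2--4]{doris}.
\item The residual polynomials of components act additively because changes of uniformizer can be
composed. In \cite{monge,ps,doris} this is deduced from the shape of the polygon, which requires
estimates for binomial coefficients.
\item A generating polynomial $f$ in the template is found by minimizing $|f(\alpha)|$, as in Argand's
proof of the fundamental theorem of algebra. This avoids both the iterated reduction and Krasner's
Lemma.
\end{itemize}
The algorithm as printed in \cite{ps} has a few slips, without whose repair the theorems would be
false. We list them in Remark \ref{rem slips}.

\subsection*{Overview}
Section \ref{sec polygon} describes the polynomials with given invariants, and Section
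\ref{sec change} the effect of a change of uniformizer. In Section \ref{sec enum} we state the
algorithms and prove the two theorems. Section \ref{sec ex} gives examples.

\subsection*{Notation}
Let $K$ be a finite extension of $\Q_p$ with valuation ring $\OO_K$, uniformizer $\pi$, and residue
field $k$. We fix $n\ge2$. Unless stated otherwise, extensions are totally ramified of degree $n$ and
taken up to $K$-isomorphism. Eisenstein polynomials are monic of degree $n$, so they are precisely the
minimal polynomials of the uniformizers of these extensions.

We normalize the valuation $v$ of $\overline K$ by $v(\pi)=n$, which gives these uniformizers valuation
$1$. The relation $y\sim z$ means $v(y-z)>v(y)$, and $\underline u$ is the residue class of $u$. We fix
representatives of $k$ in $\OO_K$, including $0$. In a formula over $\overline K$, an element of $k$
stands for its representative.

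As in \cite{monge,families}, we arrange the $\pi$-adic digits of an Eisenstein polynomial
$\varphi=\sum_b\varphi_bx^b$ in one sequence:
\[
\varphi=x^n+\sum_{w\ge0}\varphi[w]\,\pi^{j(w)}x^{b(w)},\qquad
j(w)=1+\lfloor w/n\rfloor,\quad b(w)=w\bmod n .
\]
We call $\varphi[w]\in k$ the \emph{digit at position} $w$. At a uniformizer, the monomial
$\pi^{j(w)}x^{b(w)}$ takes a value of valuation $n+w$. So if Eisenstein polynomials $\varphi$ and $\psi$
agree before position $w$ and $\beta$ is a root of $\psi$, then
\begin{equation}\label{eq digit}
\varphi(\beta)=(\varphi-\psi)(\beta)\equiv(\varphi[w]-\psi[w])\,\pi^{j(w)}\beta^{b(w)}
\pmod{\beta^{n+w+1}}.
\end{equation}
In particular, for $\varphi\ne\psi$ the first position at which they differ is $v(\varphi(\beta))-n$.

\section{Ramification Polygons and Residues}\label{sec polygon}

Let $\alpha$ be a root of an Eisenstein polynomial $\varphi$. The \emph{ramification polynomial} is
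\begin{equation}\label{eq rho}
\rho(x)=\alpha^{-n}\varphi(\alpha+\alpha x)=\sum_{i=1}^n\rho_ix^i,\qquad
\rho_i=\sum_{b=1}^n\binom bi\varphi_b\,\alpha^{b-n}.
\end{equation}
It is monic and congruent to $(1+x)^n-1$ modulo $\alpha$. Its Newton polygon is the \emph{ramification
polygon}, which we regard as a function $\R$ on $[1,n]$. By the theorem of the Newton polygon
\cite[II.6.3]{neukirch}, $\R(i)$ is the least valuation of a product of $n-i$ of the $n-1$ nonzero
roots of $\rho$.

\begin{definition}
Let $r_i\in k$ be the residue class of $\rho_i\alpha^{-\R(i)}$ if $v(\rho_i)=\R(i)$, and let $r_i=0$
otherwise. Put $r=(r_1,\dots,r_n)$ and $\delta=\varphi[0]$, so that $\alpha^n\sim-\delta\pi$. We call
$(\R,r,\delta)$ the \emph{type} of $\varphi$ and of $\alpha$.
\end{definition}

The use of the vector $r$ follows Doris \cite[Section 4]{doris}. The points of the polygon in the sense
of \cite{ps} are the $(i,\R(i))$ with $r_i\ne0$. A segment with left endpoint $(i,\R(i))$ and slope
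$-h/e$ in lowest terms has the \emph{residual polynomial} $A(x)=\sum_l r_{i+le}x^l$, where $i+le$ runs
along the segment. Thus $(\R,r)$ is the same information as the polygon with its points and residual
polynomials. Products such as $r_i\alpha^{\R(i)}$ are read as $0$ when $r_i=0$.

\subsection*{The invariant $\A$}
The group $k^\times$ acts on the vectors $r$ by $(\theta*r)_i=\theta^{-\R(i)}r_i$. The next lemma comes
from \cite[Proposition 4.4]{gp}; see also \cite[Sections 2.2 and 4.2]{doris}.

\begin{lemma}\label{lem inv}
Let $\alpha$ have type $(\R,r,\delta)$ and let $\theta\in k^\times$. Every $\beta\in K(\alpha)$ with
$\beta\sim\theta\alpha$ has type $(\R,\theta*r,\theta^n\delta)$.
\end{lemma}

\begin{proof}
Write $\beta=\theta\alpha+\sum_{l\ge2}c_l\alpha^l$ with $c_l\in\OO_K$. Let $\sigma$ be a $K$-embedding
of $K(\alpha)$ in $\overline K$ with $\sigma\alpha\ne\alpha$. Since
$v((\sigma\alpha)^l-\alpha^l)\ge v(\sigma\alpha-\alpha)+l-1$, we have
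$\sigma\beta-\beta\sim\theta(\sigma\alpha-\alpha)$, and so
\[
\sigma\beta/\beta-1\sim\sigma\alpha/\alpha-1 .
\]
These are the nonzero roots of the ramification polynomials $\tilde\rho$ of $\beta$ and $\rho$ of
$\alpha$. Hence the polygons coincide. Expanding the $i$-th coefficients as sums of products of $n-i$
roots gives $v(\tilde\rho_i-\rho_i)>\R(i)$. The claim now follows from $\beta\sim\theta\alpha$ and
$\beta^n\sim-\theta^n\delta\pi$.
\end{proof}

So $\R$ and the orbit $\A=k^\times*r$ depend only on the extension. In terms of residual polynomials,
$\theta$ sends the polynomial $A(x)$ above to $\theta^{-\R(i)}A(\theta^hx)$, so $\A$ is the invariant of
\cite[Theorem 4.8]{ps}.

\subsection*{Generating Polynomials}
We now prescribe a triple $T=(\R,r,\delta)$. Here $\R$ is a convex polygon over $[1,n]$ with vertices in
$\Z^2$, $\delta\in k^\times$, and $r\in k^n$ has $r_i\ne0$ at all vertices and $r_i=0$ whenever
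$\R(i)\notin\Z$. We call $T$ \emph{realizable} if it is the type of an Eisenstein polynomial.

\begin{definition}
A position $w>0$ is \emph{free} if $w+v\binom{b(w)}{i}>\R(i)$ for all $1\le i\le b(w)$. All other
positions, including $0$, are \emph{fixed}. For $1\le i,b\le n$ put
\[
t_{i,b}=\begin{cases}
r_i\,(-\delta\pi)^{a+1}&\text{if $\R(i)=an+b$ with $a\in\Z$,}\\
0&\text{otherwise.}
\end{cases}
\]
The \emph{test polynomial} of $T$ is $\varphi^\circ=x^n+\sum_{0<b<n}\varphi^\circ_bx^b+\delta\pi$. Here
$\varphi^\circ_b=t_{i,b}/\binom bi$ for the least $i\le b$ with $t_{i,b}\ne0$, and $\varphi^\circ_b=0$
if there is no such $i$.
\end{definition}

\begin{proposition}\label{prop type}
If $T$ is realizable, then $\varphi^\circ$ is an Eisenstein polynomial of type $T$, and an Eisenstein
polynomial has type $T$ if and only if it agrees with $\varphi^\circ$ at all fixed positions.
\end{proposition}

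\begin{proof}
Let $\varphi$ be Eisenstein with $\varphi[0]=\delta$ and root $\alpha$. It has type $T$ if and only if
$v(\rho_i-r_i\alpha^{\R(i)})>\R(i)$ for all $i$. As $\alpha^n\sim-\delta\pi$, we may replace
$r_i\alpha^{\R(i)}$ here by $\sum_{b=1}^nt_{i,b}\alpha^{b-n}$. The difference then becomes
$\sum_{b=1}^n\bigl(\binom bi\varphi_b-t_{i,b}\bigr)\alpha^{b-n}$, whose nonzero terms have distinct
valuations modulo $n$. So $\varphi$ has type $T$ if and only if
\begin{equation}\label{eq cond}
v\left(\tbinom bi\varphi_b-t_{i,b}\right)+b-n>\R(i)\qquad\text{for all }1\le i,b\le n .
\end{equation}
If $t_{i,b}=0$ this only bounds $v(\varphi_b)$ from below. Otherwise it says that
$\binom bi\varphi_b\sim t_{i,b}$, which forces $i\le b$.

Take one $\varphi$ of type $T$ and let $0<b<n$. Either all $t_{i,b}$ vanish and $\varphi^\circ_b=0$, or
$\varphi^\circ_b\sim\varphi_b$. In both cases $\varphi^\circ_b$ lies in $\pi\OO_K$ and satisfies the
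conditions \eqref{eq cond} on $\varphi_b$. Hence $\varphi^\circ$ is Eisenstein of type $T$.

For arbitrary $\varphi$ we may therefore rewrite \eqref{eq cond} as
\[
\bigl(v(\varphi_b-\varphi^\circ_b)+b-n\bigr)+v\tbinom bi>\R(i)\qquad\text{for all }1\le i\le b<n .
\]
If $\varphi_b\ne\varphi^\circ_b$, the first summand is the position of the first digit in which these
coefficients differ, and the inequalities say that this position is free. The claim follows, because
$w+n$ is free whenever $w$ is, and the positions $n,2n,\dots$ are all free.
\end{proof}

\begin{example}\label{ex sextic}
Let $K=\Q_3$ and $\pi=3$, with representatives $0,\pm1$. For $\varphi=x^6+3x^4+3$ we have
$\rho_i=\binom6i+3\binom4i\alpha^{-2}$. The polygon has vertices $(1,4)$, $(3,0)$, $(6,0)$, and
$r=(-1,0,-1,0,0,1)$ and $\delta=1$. The test polynomial is $x^6+\frac34x^4+3$. The fixed positions are
$0,1,2,4$, and they carry the digits $1,0,0,1$.
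\end{example}

\section{Components and Changes of Uniformizer}\label{sec change}

Let $T=(\R,r,\delta)$ be realizable. We turn to the digits that can be altered without altering the
field.

\begin{definition}
For an integer $m\ge0$ let
\[
H(m)=\min_{1\le i\le n}\bigl(\R(i)+im\bigr),\qquad
S_m(x)=\sum_{\R(i)+im=H(m)}r_ix^i,\qquad
D_m=(-\delta)^{j(H(m))}S_m .
\]
\end{definition}

In the language of \cite{ps}, $H/n$ is the Hasse--Herbrand function and $S_m$ is the residual polynomial
of the $(-m)$-component of $\R$. The minimum is attained at a vertex, so $H(m)\in\Z$ and $S_m$ is a
nonzero polynomial. It is a monomial unless $-m$ is a slope of $\R$. The function $H$ is strictly
increasing, and $H(0)=0$.

If $\alpha$ has type $T$, then $S_m$ is the reduction of $\alpha^{-H(m)}\rho(\alpha^mx)$. In particular
$S_0=(1+x)^n-1$, which up to translations is the map $a\mapsto a^n$ called $S_0$ in \cite{ps}.

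The following computation goes back to Krasner \cite{krasner37} and Monge \cite[Lemma 3]{monge}.

\begin{lemma}\label{lem change}
Let $\alpha$ be a root of a polynomial $\varphi$ of type $T$. Let $\beta=\alpha(1+u\alpha^m)$ be a
uniformizer of $L=K(\alpha)$, where $u\in\OO_L$ and $m\ge0$, and let $\psi$ be its minimal polynomial.
Then $\varphi$ and $\psi$ agree before position $w=H(m)$, and $\varphi[w]-\psi[w]=D_m(\underline u)$.
\end{lemma}

\begin{proof}
We have $\varphi(\beta)=\alpha^n\rho(u\alpha^m)\equiv S_m(\underline u)\,\alpha^{n+w}$ modulo
$\alpha^{n+w+1}$. So $\varphi$ and $\psi$ agree before position $w$, and \eqref{eq digit} applies. In it
$\pi^{j(w)}\beta^{b(w)}\sim(-\delta)^{-j(w)}\alpha^{n+w}$, because $\beta\sim\alpha$ if $m>0$ and
$b(w)=0$ if $m=0$. Now compare the two congruences.
\end{proof}

\begin{corollary}\label{cor add}
\leavevmode
\begin{enumerate}
\item For $m\ge1$ the maps $D_m,S_m\colon k\to k$ are additive.
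\item For $m\ge0$ the map $S_m\colon k\to k$ is surjective if and only if $0$ is its only zero. In
particular it is surjective unless $-m$ is a slope of $\R$.
\item For $m\ge1$ the position $H(m)$ is free.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Let $\alpha$ have type $T$ and let $\gamma,\gamma'\in k$. Put $\beta=\alpha(1+\gamma\alpha^m)$ and
$\beta'=\beta(1+\gamma'\beta^m)$. Then $\beta$ has type $T$ by Lemma \ref{lem inv}, and
$\beta'=\alpha(1+u\alpha^m)$ with $\underline u=\gamma+\gamma'$. By Lemma \ref{lem change}, the two steps
subtract $D_m(\gamma)$ and $D_m(\gamma')$ from the digit at $H(m)$, while going directly from $\alpha$
to $\beta'$ subtracts $D_m(\gamma+\gamma')$.

(b) As $k$ is finite, surjective means injective. Now use that $S_m$ is additive for $m\ge1$ and that
$S_0(x-1)+1=x^n$ is multiplicative.

(c) An unramified extension of $K$ changes neither the type of a polynomial nor the free positions. So
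we may assume $\#k>n$, and then $D_m(\gamma)\ne0$ for some $\gamma\in k$. The minimal polynomials of
$\alpha$ and $\beta$ in (a) have type $T$ and differ at $H(m)$. This position is therefore free by
Proposition \ref{prop type}.
\end{proof}

\begin{example}[Example \ref{ex sextic} continued]\label{ex sextic 2}
We have $H(1)=3$ and $H(m)=m+4$ for $m\ge2$. The maps $S_1=-x^3$, $S_2=-x-x^3$, and $S_m=-x$ for $m\ge3$
are surjective on $\F_3$, but $S_0$ is not. The only free position that is not a value of $H$ is $5$.
\end{example}

\section{Enumerating Extensions}\label{sec enum}

The first algorithm builds a \emph{template}, that is, a set $\tau_w\subseteq k$ of allowed digits for
each position $w$. It is \cite[Algorithm 6.1]{ps} in our notation; see Remarks \ref{rem same} and
\ref{rem slips}.

\begin{algorithm}[\texttt{AllExtensionsSub}]\label{alg sub}
\leavevmode

\noindent Input: A triple $T=(\R,r,\delta)$, with $-\lambda$ the slope of the first segment of $\R$.

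\noindent Output: A finite set $F$ of Eisenstein polynomials of type $T$.
\begin{enumerate}
\item If $\varphi^\circ$ is not an Eisenstein polynomial of type $T$, return $\emptyset$.
\hfill[Proposition \ref{prop type}]
\item For $0\le w\le\R(1)+\lambda$:\hfill[Corollary \ref{cor add}]
\begin{itemize}
\item If $w$ is fixed, $\tau_w\gets\{\varphi^\circ[w]\}$.
\item If $w=H(m)$ with $m\ge1$, $\tau_w\gets$ any set of representatives of $k/D_m(k)$.
\item Otherwise $\tau_w\gets k$.
\end{itemize}
\item For $w>\R(1)+\lambda$: $\tau_w\gets\{0\}$.
\item Return the set $F$ of Eisenstein polynomials $f$ with $f[w]\in\tau_w$ for all $w$.
\end{enumerate}
\end{algorithm}

For $m>\lambda$ we have $H(m)=\R(1)+m$ and $S_m=r_1x$. So step (c) is just the second rule of step (b),
with $0$ representing the only coset.

\begin{theorem}[{\cite[Theorem 6.3]{ps}}]\label{thm sub}
Let $T$ be realizable and let $F$ be the output of Algorithm \ref{alg sub}.
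\begin{enumerate}
\item All members of $F$ have type $T$, and every extension generated by a polynomial of type $T$ is
generated by a member of $F$.
\item Suppose that $S_m$ is surjective for every integer $m\ge0$ such that $-m$ is a slope of $\R$. Then
distinct members of $F$ generate non-isomorphic extensions.
\item The same conclusion holds if $S_m$ fails to be surjective for exactly one $m\ge0$, and every
integer greater than $H(m)$ is a value of $H$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The first claim follows from Proposition \ref{prop type}. Let $L$ have a uniformizer $\alpha_0$ of
type $T$. The set $U=\{\alpha\in L:\alpha\sim\alpha_0\}$ is compact, and its elements have type $T$ by
Lemma \ref{lem inv}. As $F$ is finite and nonempty, we can choose $(f,\alpha)\in F\times U$ with
$|f(\alpha)|$ minimal. It suffices to show that $f(\alpha)=0$.

Otherwise $f$ first differs from the minimal polynomial $\varphi$ of $\alpha$ at the position
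$w=v(f(\alpha))-n$. There is a $\beta\in U$ whose minimal polynomial $\psi$ agrees with $\varphi$ before
$w$ and has $\psi[w]\in\tau_w$. Indeed, if $w=H(m)$ with $m\ge1$, choose $\gamma\in k$ with
$\varphi[w]-D_m(\gamma)\in\tau_w$ and apply Lemma \ref{lem change} to $\beta=\alpha(1+\gamma\alpha^m)$.
For any other $w$ we have $\varphi[w]\in\tau_w$ by Proposition \ref{prop type}, and we take
$\beta=\alpha$.

Replace the digit $f[w]$ by $\psi[w]$. The resulting polynomial $g$ lies in $F$ and agrees with $\psi$
up to and including position $w$. Hence $v(g(\beta))>n+w$, which contradicts the choice of $(f,\alpha)$.

(b) and (c). Suppose that distinct $\varphi,\psi\in F$ have roots $\alpha,\beta$ in the same extension.
Write $\beta=\alpha(1+u\alpha^m)$ with a unit $u$ and $m\ge0$. By Lemma \ref{lem change} the two
polynomials agree before $H(m)$, and their digits at $H(m)$ differ by $D_m(\underline u)$. Both digits
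lie in $\tau_{H(m)}$, which is $\{\delta\}$ if $m=0$ and a set of representatives of $k/D_m(k)$ if
$m\ge1$. So the digits are equal and $S_m(\underline u)=0$. By Corollary \ref{cor add}(b), $S_m$ is not
surjective and $-m$ is a slope of $\R$. This proves (b).

In case (c), $m$ must be the exceptional index. The first position at which $\varphi$ and $\psi$ differ
is greater than $H(m)$, so it equals $H(m')$ for some $m'>m$. But $D_{m'}$ is surjective, so
$\tau_{H(m')}$ has only one element, a contradiction.
\end{proof}

Part (b) can also be read off from Monge's count of reduced polynomials \cite[Theorem 1]{monge}, which
likewise traces every ambiguity to a zero of some $S_m$.

The second algorithm is \cite[Algorithm 6.4]{ps}. As there, any isomorphism test may be used in it, for
example root finding \cite{pr}. Let $\mu=\{\theta\in k^\times:\theta^n=1\}$.

\begin{algorithm}[\texttt{AllExtensions}]\label{alg all}
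\leavevmode

\noindent Input: A ramification polygon $\R$ and an invariant $\A$.

\noindent Output: One Eisenstein polynomial for each extension with invariants $\R$ and $\A$.
\begin{enumerate}
\item For each $\delta$ in a set of representatives of $k^\times/(k^\times)^n$, and each $r$ in a set of
representatives of the $\mu$-orbits in $\A$:
\begin{itemize}
\item $F_{r,\delta}\gets\texttt{AllExtensionsSub}(\R,r,\delta)$.
\item Unless Theorem \ref{thm sub}(b) or (c) applies, keep only one member of $F_{r,\delta}$ for each
extension that its members generate.
\end{itemize}
\item Return the union of the sets $F_{r,\delta}$.
\end{enumerate}
\end{algorithm}

\begin{theorem}[{\cite[Theorem 6.5]{ps}}]\label{thm all}
Every extension with invariants $\R$ and $\A$ is generated by exactly one of the polynomials returned by
Algorithm \ref{alg all}, and these polynomials generate no other extensions.
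\end{theorem}

\begin{proof}
Each polynomial returned has a type $(\R,r,\delta)$ with $r\in\A$, which gives the second claim. Let $L$
have invariants $\R$ and $\A$, and let $(\R,r',\delta')$ be the type of one of its uniformizers. By Lemma
\ref{lem inv}, the types of all its uniformizers are the $(\R,\theta*r',\theta^n\delta')$ with
$\theta\in k^\times$. Exactly one of the chosen $\delta$ has the form $\theta^n\delta'$. This determines
$\theta$ modulo $\mu$, and then exactly one of the chosen $r$ has the form $\theta*r'$. By Theorem
\ref{thm sub}(a), this set $F_{r,\delta}$ contains a generator of $L$ and no other set does. By Theorem
\ref{thm sub}(b) or (c), or else by the isomorphism test, exactly one generator is returned.
\end{proof}

\subsection*{The Printed Algorithm}
The proofs are now complete. The next two remarks serve only to match Algorithm \ref{alg sub} with the
text of \cite{ps}.

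\begin{remark}\label{rem same}
Let $T$ be realizable and $0<b<n$. In \cite{ps} the fixed digits of $\varphi_b$ are described through a
bound $L_\R(b)$. This is the least $j\ge1$ such that $w=n(j-1)+b$ satisfies
\begin{equation}\label{eq L}
w+v\tbinom bi\ge\R(i),\quad\text{with strict inequality if }r_i=0,
\end{equation}
for all powers $i\le b$ of $p$. Strict inequality then holds for every other $i\le b$. To see this, let
$q$ be the largest power of $p$ dividing both $i$ and $b$. Then $\R(i)<\R(q)$ or $\R(i)=0$. Moreover
$\binom bi=\frac bi\binom{b-1}{i-1}$, and $\binom{b-1}{q-1}=\prod_{0<l<q}\frac{b-l}{l}$ is a unit, so
\[
v\tbinom bi\ge\max\{0,v(b/i)\}=v(b/q)=v\tbinom bq .
\]

If $\varphi^\circ_b=0$, no $i\le b$ has both $r_i\ne0$ and $\R(i)\equiv b\pmod n$, so \eqref{eq L} says
that $w$ is free. If $\varphi^\circ_b\ne0$, then by \eqref{eq cond} the position of its leading digit
satisfies \eqref{eq L} for all $i\le b$, with equality for some $i$. So that position has $j=L_\R(b)$
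and is the last fixed position of this coefficient.

The fixed digits of $\varphi_b$ are thus zeros for $j<L_\R(b)$, followed in the second case by the
leading digit of $t_{i,b}/\binom bi$. These are the values assigned in steps (b) and (e) of
\cite[Algorithm 6.1]{ps}. Its step (f) sets position $0$, and its steps (c) and (d) are our rules for the
free positions.
\end{remark}

\begin{remark}\label{rem slips}
We have read \cite[Algorithm 6.1]{ps} with the following corrections.
\begin{itemize}
\item Representatives are taken modulo $D_m(k)$, as in \cite{monge,doris}, and not modulo $S_m(k)$. For
$k=\F_4$, $n=2$, $\R(1)=1$, $r_1=1$, and $\delta\notin\F_2$, the set $\{0,\delta^2\}$ represents
$k/S_1(k)$ but meets only one coset of $D_1(k)$.
\item Inputs that are not realizable are rejected. The printed criteria let some of them pass, as Doris
\cite{doris} observed; see Example \ref{ex test}.
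\item The bound $L_\R$ uses the strict inequality of \cite[Lemma 3.7]{ps}, as in \eqref{eq L}.
\item The cutoff for $j$ is $\lfloor1+2\R(1)/n\rfloor$, as in \cite[Lemma 2.3]{ps}; see Example
\ref{ex quad}. Our template respects it because $\lambda\le\R(1)$.
\item Step (d) runs over $1\le m\le\lambda$, and step (e) over all points whose ordinate is not
divisible by $n$.
\end{itemize}
\end{remark}

\section{Examples}\label{sec ex}

The first example shows that $m=0$ has to be included in Theorem \ref{thm sub}. The second shows the
role of the test polynomial, and the third applies Theorem \ref{thm sub}(c). We always represent the
zero coset by $0$.

\begin{example}[Example \ref{ex sextic 2} continued]
Algorithm \ref{alg sub} gives the template
\begin{center}
\begin{tabular}{l|ccccccc}
     &$x^6$  &$x^5$       &$x^4$  &$x^3$  &$x^2$  &$x^1$  &$x^0$\\\hline
$3^2$&$\{0\}$&$\{0\}$     &$\{0\}$&$\{0\}$&$\{0\}$&$\{0\}$&$\{0\}$\\
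$3^1$&$\{0\}$&$\{0,\pm1\}$&$\{1\}$&$\{0\}$&$\{0\}$&$\{0\}$&$\{1\}$\\
$3^0$&$\{1\}$&$\{0\}$     &$\{0\}$&$\{0\}$&$\{0\}$&$\{0\}$&$\{0\}$
\end{tabular}
\end{center}
The substitution $x\mapsto-x$ exchanges the two members $x^6\pm3x^5+3x^4+3$, although $S_m$ is surjective
for all $m\ge1$. So Theorem \ref{thm sub}(b) would be false if the horizontal segment were ignored. The
polynomials $x^6\pm3x^3+3x^2+3$, which have $S_1=x-x^3$ and $H(m)=m+2$ for $m\ge1$, show the same for
part (c).
\end{example}

\begin{example}\label{ex test}
Over $\Q_3$ consider the polygon with vertices $(1,6)$, $(3,0)$, $(6,0)$. Condition \eqref{eq cond} for
$i=1$ and $b=6$ reads $6\sim-3\delta r_1$, which forces $r_1=\delta$. The ordinates of the points are
even, so each invariant $\A$ consists of one vector. Hence only one of the two calls made by Algorithm
\ref{alg all} has realizable input. The test polynomial rejects the other.
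\end{example}

\begin{example}\label{ex quad}
Over $\Q_2$, with $\pi=2$ and representatives $0,1$, consider the polygon with vertices $(1,2)$ and
$(2,0)$. The fixed positions are $0$ and $1$. We have $H(1)=2$ and $H(m)=m+2$ for $m\ge2$, and only
$S_2=x+x^2$ fails to be surjective. By Theorem \ref{thm sub}(c) the polynomials
\[
x^2+2,\qquad x^2+10,\qquad x^2+4x+2,\qquad x^2+4x+10
\]
generate each extension with this polygon once. These are the fields $\Q_2(\sqrt{\pm2})$ and
$\Q_2(\sqrt{\pm10})$. The printed cutoff $\lceil1+2\R(1)/n\rceil-1=2$ would lose two of them.
\end{example}

\end{document}
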